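\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{The Rigidity of Supertubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a supersymmetric D-brane or M-brane of finite extent, in the
product of Minkowski space with a compact flux-free internal space, can spread
over the non-compact directions only along a curve. No ansatz is made for its
shape, topology or gauge field. A sharp bound on the angular momentum of all
such branes follows. For D2-branes on a circle it is the bound proposed by
Mateos and Townsend, and every supersymmetric configuration is a boosted
supertube. Two-dimensional `superstratum' profiles have no Abelian worldvolume
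realization in these vacua.
\end{abstract}

\maketitle

\section{Introduction}

In a vacuum without fluxes, a brane can be held open only by the fields that it
carries. Mateos and Townsend discovered that this is compatible with
supersymmetry \cite{MT}. Their `supertube' is a circular D2-brane cylinder with
IIA string charge $q_s$, D0-brane charge $q_0$ per unit length, and angular
momentum $q_sq_0$ per unit length. They suggested that no supersymmetric
configuration with these charges can rotate faster. It was soon found that the
cross-section may be any curve, and the bound was established within this family
\cite{EMT,MNT}. There are also dual versions \cite{HO}, and tubes with more
charges in which a higher-dimensional brane wraps an internal cycle
\cite{KMPW,BK,EEMR,BKO}. Time-independent supersymmetric D2-branes have been
classified when they lie in three space dimensions \cite{BOT}.

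In all these supersymmetric tubes the brane occupies a {\it curve} in the
non-compact directions transverse to its axis. It is natural to ask for more.
Kruczenski {\it et al.} constructed D3-brane tubes with a toroidal
cross-section, but found them to break supersymmetry \cite{KMPW}. Bena
{\it et al.} argued that three-charge systems should expand to `superstrata' of
arbitrary two-dimensional shape, and left open the problem of a Born-Infeld
description \cite{BBSW}.

Here we settle both the question of the shape and that of the angular momentum,
for the classical Abelian worldvolume theories. The background is a type II or
eleven-dimensional vacuum
\be
ds^2=-dT^2+dX\cdot dX+ds^2(Y)\,,\qquad X\in\bE^d\,,
\ee
with $Y$ compact and Ricci-flat, constant dilaton and vanishing field strengths.
The brane is a D$p$-brane ($p\ge1$), an M2-brane or an M5-brane, of unit
tension. Its worldvolume $W$ is smooth, immersed, timelike and without boundary,
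and its sections $\Sigma$ of constant $T$ are compact. It need not be connected.
We call it supersymmetric if it solves its equations of motion and some non-zero
parallel spinor satisfies the $\kappa$-symmetry condition
$\Gamma\epsilon=\epsilon$. We shall prove the following for every such brane.

(A) There is a rest frame in which its image in $\bE^d$ is a fixed set $\cC$ of
{\it finite length}. The map $X$ has rank at most one everywhere, so
$p\le\dim Y+1$.

(B) Let $M$ be its mass and $J_A$ the skew-eigenvalues of its angular momentum.
If $\cC$ has zero length then $J_A=0$. Otherwise
\be\label{B1}
\sum_A|J_A|\le\frac{M^2}{8\pi c}\,,
\ee
and a D-brane obeys the stronger bound
\be\label{B2}
\sum_A|J_A|\le\frac{M_R\,(M-M_R)}{2\pi c}\,.
\ee
Here $M_R$ is the Ramond-Ramond part of the mass, fixed by the conserved
charges. The `dipole tension' $c>0$ is defined below; it is no less than the
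infimum of the volumes that the brane wraps in $Y$ over generic points of $\cC$.
The bounds are attained by the M2-brane, the M5-brane and each D$p$-brane with
$2\le p\le8$.

(C) For $Y=S^1$, every supersymmetric D2-brane is a union of supertubes with a
common boost along the axis, and (\ref{B2}) is the bound proposed in \cite{MT}.

One might expect a virial argument to exclude too much, since it would seem to
exclude the supertube itself. What matters is the sign of the stress, and this
is controlled by the Boillat metric, the conformal relative of the open-string
metric in which worldvolume disturbances propagate \cite{GW}. We shall see that
supersymmetry makes the brane stationary with respect to a vector that is
timelike or null in {\it this} metric. The brane is then nowhere under pressure,
and at each point its tension can vanish in at most one direction. Equilibrium
leaves only that direction free to extend into $\bE^d$.

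Several ingredients are known. The vanishing of the tension around the D2-brane
supertube was observed in \cite{MNT}, and its arbitrary shape was related to the
causal structure of the open-string metric in \cite{KMPW}. Virial identities for
D-branes are discussed in \cite{DHS}. We use Martucci's covariant form of the
D-brane supersymmetry condition \cite{Mar}. What is new is that these features
of the examples are forced on every supersymmetric solution.

\section{Energetics of a Stationary Brane}

Let $g$ be the induced metric, $C^{ab}$ the Boillat co-metric, and
$S^{ab}=\sqrt{-g}\,C^{ab}$. For the M2-brane $C^{ab}=g^{ab}$. For a D-brane,
\be\label{SD}
S^{ab}=\Delta\,m^{(ab)}\,,\qquad m_{ab}=g_{ab}+F_{ab}\,,
\ee
where $m^{ab}$ is the inverse of $m_{ab}$ and $\Delta=\sqrt{-\det m}>0$. The
M5-brane expression is given in the next section. In each case $C$ is
Lorentzian, the spacetime stress-energy density is
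\be
\cT^{\mu\nu}=-S^{ab}\,\pa_aX^\mu\pa_bX^\nu\,,
\ee
and the equations of motion include \cite{MNT,GW}
\be\label{eom}
\pa_a(S^{ab}\pa_bT)=0\,,\qquad\pa_a(S^{ab}\pa_bX^i)=0\,.
\ee
We write $\rho=\cT^{TT}$ and $P^i=\cT^{Ti}$. This section uses three properties
of a supersymmetric brane, all of which will be proved in the next.

(i) There is a non-zero, parallel, future-directed causal vector field $K$ that
is tangent to $W$, leaves $S^{ab}$ invariant, and satisfies
$C_{ab}K^aK^b\le0$. Here $C_{ab}$ is the inverse of $C^{ab}$.

(ii) $\cT^{\mu\nu}$ obeys the dominant energy condition.

(iii) If $S^{ss}=0$ in worldvolume coordinates
$(T,s,\sigma^1,\dots,\sigma^{p-1})$, then $(S^{Ts})^2\ge\det g_\Lambda$, where
$g_\Lambda$ is the metric induced at constant $T$ and $s$.

We first choose a frame. The projection of $K$ to $\bE^{1,d}$ is causal. If it
were null, $K$ would be a multiple of $\pa_T+\pa_1$ for a suitable choice of
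axes. The function $T-X^1$ would be constant along $K$, so it would have a
maximum on the compact space $W/K\cong\Sigma$. At that point $K$ would be both
tangent and normal to $W$, which is impossible. After a boost and a rescaling we
may therefore take
\be
K=\pa_T+k\,,
\ee
with $k$ a parallel vector field on $Y$. In coordinates $(t,\sigma^\alpha)$ with
$t=T$ and $K=\pa_t$, both $X$ and $S^{ab}$ are independent of $t$.

Now multiply the second of equations (\ref{eom}) by $X^i$ and integrate over
$\Sigma$. For each $i$ this gives
\be\label{virial}
\int_\Sigma d^p\sigma\;S^{\alpha\beta}\,\pa_\alpha X^i\pa_\beta X^i=0\,.
\ee
The matrix $S^{\alpha\beta}$ is the restriction of a Lorentzian form to the
covectors that annihilate $K$. If $K$ is timelike for $C$, it is positive
definite. If $K$ is null for $C$, it is positive semi-definite, with a
one-dimensional kernel spanned by
\be
\kappa_a=-C_{ab}K^b\,.
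\ee
By (i) there is no other case, so the integrand of (\ref{virial}) vanishes. On
the open set $U\subset\Sigma$ where $dX\ne0$ we conclude that
\be\label{rank}
C_{ab}K^aK^b=0\,,\qquad dX^i=\lambda^i\kappa
\ee
for some functions $\lambda^i$. Thus $X$ has rank at most one, and
$\cT^{ij}=0$ everywhere. Since $\Sigma$ is immersed in $\bE^d\times Y$, it also
follows that $p\le\dim Y+1$.

To measure the image $\cC=X(\Sigma)$ we use the energy flux
$j^\alpha=-S^{\alpha t}$, which satisfies
\be\label{flux}
\pa_\alpha j^\alpha=0\,,\qquad P^i=j^\alpha\pa_\alpha X^i\,.
\ee
The image of $\Sigma\setminus U$ has zero length, that is, zero one-dimensional
Hausdorff measure. This is the Sard-Federer theorem for the set on which a
smooth map has rank zero \cite[3.4.3]{Fed}. The preimage of any other point of
$\cC$ is compact and lies in $U$, where $X$ has constant rank. It is therefore a
finite union of closed $(p-1)$-manifolds $\Lambda$ immersed in $Y$, which we
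call {\it fibres}.

Near any point of $U$ we have $X=X(s)$, with $s$ the arc length of a regular
curve, and $S^{ss}=0$ by (\ref{rank}). Property (iii) then bounds the energy
flux through a fibre:
\be
c(\Lambda)\equiv\int_\Lambda d^{p-1}\sigma\,|S^{Ts}|\ge{\rm Vol}(\Lambda)\,.
\ee
The dipole tension $c$ is the infimum of $c(\Lambda)$ over all fibres. It is
positive, because the fibres are integral manifolds of the smooth 1-form
$\kappa$, which has no zero on the compact closure of $U$, and so each of them
contains a disc of a fixed size.

In the same coordinates $|P|=|S^{Ts}|$. Integrating first over the fibres gives
\be\label{length}
\cP\equiv\int_\Sigma|P|=\int_\cC ds\sum_\Lambda c(\Lambda)
\ge c\;{\rm length}(\cC)\,,
\ee
where the sum is over the fibres above the given point. This proves (A). If
$\cC$ has zero length then $U$ is empty and $P=0$.

We turn to the angular momentum
\be
J^{ij}=\int_\Sigma\left(X^iP^j-X^jP^i\right),
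\ee
and choose axes in which it is skew-diagonal. Let $(Z^1,Z^2)$ be coordinates on
one of its planes $A$. Let $\cC_A$ and $P_A$ be the projections of $\cC$ and $P$
to this plane, and set $\cP_A=\int|P_A|$. Including the projection of the unit
tangent to $\cC$ in (\ref{length}) gives
\be\label{lengthA}
{\rm length}(\cC_A)\le\cP_A/c\,.
\ee
Push the measure $P_A\,d^p\sigma$ forward to the plane. The result is supported
on $\cC_A$ and has total variation at most $\cP_A$. It has no divergence,
because $\int j^\alpha\pa_\alpha\psi(Z)=0$ for every smooth $\psi$. It therefore
equals $(\pa_2w,-\pa_1w)$ for a function $w$ of bounded variation that is
locally constant away from $\cC_A$ and vanishes at infinity. For a single loop,
$w$ is the flux times the winding number. Integration by parts gives
$J_A=2\int w\,d^2Z$.

Let $D_h$ be the set $\{w>h\}$ for $h>0$ and $\{w<h\}$ for $h<0$. Its boundary
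lies in $\cC_A$, so by (\ref{lengthA}) its perimeter $\ell(h)$ is at most
$\cP_A/c$. The coarea formula \cite[4.5.9]{Fed} gives
$\int\ell(h)\,dh\le\cP_A$. By the isoperimetric inequality,
\be
|J_A|\le2\int{\rm area}(D_h)\,dh\le\int\frac{\ell(h)^2}{2\pi}\,dh
\le\frac{\cP_A^2}{2\pi c}\,.
\ee
The triangle inequality for the integral of the vector with components $|P_A|$
shows that $\sum_A\cP_A^2\le\cP^2$. Hence
\be\label{JP}
\sum_A|J_A|\le\frac{\cP^2}{2\pi c}\,.
\ee
Finally, contract $\cT$ twice with the null vectors $\pa_T\pm n$, where $n$ is a
unit vector in $\bE^d$. As $\cT^{ij}=0$, property (ii) gives $2|P|\le\rho$.
Therefore $2\cP\le M$, and (\ref{B1}) follows.

The bound on the rank also holds for infinite tubes, with no periodicity
assumed. Let $Y$ be a line, with coordinate $x$, times a compact space. Suppose
that $W$ is properly immersed, that $X$ is bounded on $W$, and that the energy
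in $|x|<a$ at $T=0$ is $o(a^2)$. This includes every tube of finite tension with
a bounded cross-section. The flow of $K$ preserves $W$, so $K$ has no component
along $\bE^d$. Let $\phi$ be a smooth cutoff function of $(x-k^xT)/a$.
Multiplying (\ref{eom}) by $\phi^2X^i$ and using the Cauchy-Schwarz inequality
gives
\be
\int\phi^2\,S(dX^i,dX^i)\le4\sup|X|^2\int S(d\phi,d\phi)\,.
\ee
By (ii) the orthonormal components of $\cT$ are bounded by $\rho$, so
$S(d\phi,d\phi)\le{\rm const}\cdot\rho/a^2$. The right hand side tends to zero
as $a\to\infty$, and we recover (\ref{rank}).

\section{Supersymmetry}

We must now establish (i)--(iii), and we begin with D-branes. The condition
$\Gamma\epsilon=\epsilon$ reads $\epsilon_1=\hat\Gamma\epsilon_2$, where
$\epsilon_1,\epsilon_2$ are Majorana-Weyl spinors and $\hat\Gamma$ is
invertible. Both spinors are therefore non-zero, and their bilinears are
future-directed parallel null vectors $K_1,K_2$. Set
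\be
K=\tfrac12(K_1+K_2)\,,\qquad\chi=\tfrac12(K_1-K_2)\,,
\ee
so that $K^2+\chi^2=0$ and $K\cdot\chi=0$. We identify vectors with 1-forms
using the metric. It is shown in \cite[Sec.~4.1]{Mar} that supersymmetry implies
\be\label{mar}
K\ \mbox{is tangent to}\ W\,,\qquad i_KF=\chi|_W\,.
\ee
Since $F$ and $\chi$ are closed, $K$ leaves $F$ invariant, and hence $S^{ab}$
too. The tensor $C_{ab}$ is a positive multiple of the open-string metric
$G_{ab}=g_{ab}+g^{cd}F_{ac}F_{bd}$. Splitting $\chi$ into parts tangent and
normal to $W$, we find
\be\label{GKK}
G(K,K)=K^2+\chi_\parallel^2=-\chi_\perp^2\le0\,,
\ee
because the normal space is Euclidean. This proves (i).

For (ii) we use the open-string gluing matrix
\be
R^{\mu\nu}=2\,m^{ab}\pa_aX^\mu\pa_bX^\nu-\eta^{\mu\nu}\,,
\ee
written in an orthonormal frame. It acts as $m^{-1}m^T$ on tangent vectors and
as $-1$ on normal ones, so it is a Lorentz transformation. Equation (\ref{mar})
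is equivalent to
\be\label{mK}
m^{ab}(K_2)_b=K^a=(K_1)_b\,m^{ba}\,,
\ee
whence $RK_2=K_1$. In particular, $R$ preserves the future light cone. As
\be\label{TR}
\cT^{\mu\nu}=-\tfrac12\Delta\left(R^{(\mu\nu)}+\eta^{\mu\nu}\right),
\ee
the contraction of $\cT$ with any two future-directed causal vectors is
non-negative, which is (ii).

For (iii), Jacobi's identity for the minors of an inverse matrix gives
\be
m^{TT}m^{ss}-m^{Ts}m^{sT}=-\Delta^{-2}\det(g_\Lambda+F_\Lambda)\,.
\ee
When $m^{ss}=0$ it follows that
\be
(S^{Ts})^2\ge\Delta^2m^{Ts}m^{sT}=\det(g_\Lambda+F_\Lambda)\ge\det g_\Lambda\,.
\ee

The same matrix $R$ yields the stronger bound (\ref{B2}). Suppose that $U$ is
not empty. At a point of $U$, equations (\ref{rank}) and (\ref{GKK}) show that
$\chi$ is tangent to $W$, and so
\be\label{kap}
\kappa\propto G(K,\cdot)=K-i_\chi F\,.
\ee
This 1-form annihilates $\chi$. By (\ref{rank}), $\chi$ has no component along
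$\bE^d$ at that point, and since it is parallel it has none anywhere. Thus
\be\label{K12}
K_1=(1+v)(\pa_T+n_1)\,,\quad K_2=(1-v)(\pa_T+n_2)\,,
\ee
where $|v|<1$ and $n_1,n_2$ are unit parallel vector fields on $Y$.

At any point of $W$, the vectors $u=R\,\pa_T$ and $u'=R^{-1}\pa_T$ are unit
timelike vectors with the same time component $z$. From (\ref{TR}),
\be
\rho=\tfrac12\Delta(1+z)\,,\qquad P^i=\tfrac14\Delta(u^i+u'^i)\,.
\ee
Put $r=(1-v)/(1+v)$ and $z_0=\frac12(r+r^{-1})$. The relation $RK_2=K_1$ gives
$u\cdot n_1=z-r$ and $u'\cdot n_2=z-r^{-1}$. As $n_1$ and $n_2$ are orthogonal
to $\bE^d$,
\begin{align}
u^iu^i&\le z^2-1-(z-r)^2=2r(z-z_0)\,,\nonumber\\
u'^iu'^i&\le2r^{-1}(z-z_0)\,.
\end{align}
In particular $z\ge z_0$. Define
\be
\rho_R=\tfrac12\Delta(1+z_0)=\frac{\Delta}{1-v^2}\,,\qquad
M_R=\int_\Sigma\rho_R\,.
\ee
Then $\rho-\rho_R=\frac12\Delta(z-z_0)$ is non-negative, and the triangle
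inequality gives
\be
|P|^2\le\frac{\Delta^2(z-z_0)}{2(1-v^2)}=\rho_R\,(\rho-\rho_R)\,.
\ee
By the Cauchy-Schwarz inequality $\cP^2\le M_R(M-M_R)$. Together with
(\ref{JP}) this proves (\ref{B2}).

To see that $M_R$ is fixed by conserved charges, average the two expressions for
$K^t=1$ in (\ref{mK}). The result is
\be
(1-v^2)M_R=M-\int_\Sigma k\cdot P_Y-\int_\Sigma\Pi^\alpha\chi_\alpha\,,
\ee
where $P_Y$ is the internal momentum density and $\Pi^\alpha=\Delta m^{[t\alpha]}$
is the electric displacement. The two integrals are a Kaluza-Klein charge and a
string winding charge. What remains is the Ramond-Ramond central charge
\cite{Mar}.

We now turn to the M5-brane, with closed 3-form field strength $H$. For an open
dense set of solutions of the non-linear self-duality condition there is an
orthonormal tangent frame in which the brane is an M2-M5 bound state
\cite{BBSS,GW,ST}. With a suitable choice of orientation conventions and
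$|\theta|<\pi/2$,
\begin{align}
H&=\sin\theta\;e^{012}-\tan\theta\;e^{345}\,,\nonumber\\
C^{ab}&={\rm diag}\left(\sec\theta\;\eta_3,\ \cos\theta\;\delta_3\right),
\label{M5}\\
\Gamma&=\cos\theta\;\Gamma_{012345}+\sin\theta\;\Gamma_{012}\,,\nonumber
\end{align}
where $\eta_3$ and $\delta_3$ are the metrics on the $012$ and $345$ subspaces.
It is enough to prove the pointwise statements on this set. Indeed, $C$ and the
projector $\frac12(1+\Gamma)$ are continuous in $H$, so any solution of
$\Gamma\epsilon=\epsilon$ is a limit of solutions with generic $H$.

Take real Dirac matrices and $\bar\epsilon=\epsilon^T\Gamma_0$, and define the
parallel forms
\be
K_\mu=\bar\epsilon\,\Gamma_\mu\epsilon\,,\qquad
\Omega_{\mu\nu}=\bar\epsilon\,\Gamma_{\mu\nu}\epsilon\,.
\ee
For a normal index $\mu$, the matrix $\Gamma_0\Gamma_\mu$ anticommutes with the
symmetric matrix $\Gamma$. Hence $K$ is tangent to $W$. The matrix
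$N=\Gamma_{345}$ is antisymmetric, squares to $-1$, and satisfies
$\Gamma=e^{\theta N/2}\,\Gamma_{012345}\,e^{-\theta N/2}$. We may thus write
\be
\epsilon=e^{\theta N/2}\zeta\,,\qquad\Gamma_{012345}\,\zeta=\zeta\,,\qquad
N\zeta=\Gamma_{012}\,\zeta\,.
\ee
Let $O$ be a product of tangential Dirac matrices. Then
$\bar\epsilon\,O\epsilon$ equals $\bar\zeta O\zeta$ if $O$ anticommutes with
$N$, and $\bar\zeta O(\cos\theta+\sin\theta\,N)\zeta$ if it commutes. Moreover,
$\bar\zeta O\zeta=0$ for even $O$, by chirality. In terms of the causal vector
$V^a=\bar\zeta\,\Gamma^a\zeta$, these rules give
\be
K^{0,1,2}=V^{0,1,2}\,,\qquad K^{3,4,5}=\cos\theta\;V^{3,4,5}\,,
\ee
and therefore
\be
C_{ab}K^aK^b=\cos\theta\;V^2\le0\,.
\ee
They also give $\Omega_{12}=\sin\theta\,K^0$ and $\Omega_{45}=-\tan\theta\,K^3$,
while the tangential components of $\Omega$ with one index in each subspace
vanish. By $SO(1,2)\times SO(3)$ covariance, $i_KH=\Omega|_W$. As $H$ and
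$\Omega$ are closed, $K$ leaves $H$ invariant, and hence $S^{ab}$. This proves
(i).

Property (ii) can be read off from (\ref{M5}), since the energy density is
$\sec\theta$ and no principal tension exceeds it. For (iii), split
$\omega=dT\wedge ds$ into parts $\omega_0,\omega_1,\omega_2$ with zero, one and
two indices in the $345$ subspace. The $012$ part of $dT$ is timelike, so
$\omega_0^2\le0$, while $\omega_2^2\ge0$. If $C^{ss}=0$ then
\begin{align}
-(C^{Ts})^2&=\sec^2\!\theta\;\omega_0^2+\omega_1^2+\cos^2\!\theta\;\omega_2^2
\nonumber\\
&\le\omega^2=\det g_\Lambda/\det g\,,
\end{align}
which is (iii).

For the M2-brane, $\Gamma=\Gamma_{012}$ and $C^{ab}=g^{ab}$. The vector $K$ is
tangent for the same reason as above, and the remaining statements are
immediate. This completes the proof of the inequalities in (B).

\section{Supertubes}

We next identify all supersymmetric D2-branes for $Y=S^1$, with coordinate
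$x\sim x+L$. The surface $\Sigma$ is immersed and $Y$ is one-dimensional, so
$dX$ has no zero and $U=\Sigma$. The fibres cover the circle. Each component of
$W$ is thus a cylinder over a closed curve $X(s)$, with induced metric
$-dT^2+dx^2+ds^2$.

In (\ref{K12}) each of $n_1,n_2$ is now $\pm\pa_x$. If they were equal we would
have $\chi=vK$, and (\ref{kap}) would make $\kappa$ proportional to $dT\mp dx$,
whereas (\ref{rank}) makes it proportional to $ds$. So we may take
$n_1=-n_2=\pa_x$, which gives
\be
K=\pa_T+v\,\pa_x\,,\qquad\chi=v\,\pa_T+\pa_x\,.
\ee
Let $\gamma=(1-v^2)^{-1/2}$, $T'=\gamma(T-vx)$ and $x'=\gamma(x-vT)$. The
general solution of (\ref{mar}) is then
\be\label{tube}
F=dT'\wedge dx'+B\,dx'\wedge ds\,,
\ee
with $\Delta=|B|>0$. The Bianchi identity makes $B$ independent of $T'$. In the
primed frame the electric displacement is $1/|B|$, directed along $x'$, so the
Gauss law makes $B$ independent of $x'$. This is the supertube of \cite{MNT}
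boosted along its axis, the `twisted' supertube of \cite{BOT}. The argument for
(\ref{tube}) is local, so it applies to infinite tubes as well.

In the primed frame $\cT^{T'T'}=|B|+|B|^{-1}$, $\cT^{x'x'}=-|B|^{-1}$ and
$|\cT^{T's}|=1$, and the other components vanish \cite{MNT}. The charges in the
original frame are
\be
|q_s|=\oint\frac{ds}{|B|}\,,\qquad|q_0|=\gamma\oint|B|\,ds\,,
\ee
with the integrals taken over the whole section of $\Sigma$ at fixed $x$. The
signs of both charges are fixed by $\epsilon$ \cite{MNT}, so different
components cannot cancel. Boosting the stress tensor gives
\be
M_R=\gamma L|q_0|\,,\quad M-M_R=L|q_s|\,,\quad c=\gamma nL\,,
\ee
where $n$ is the least number of times that a fibre winds the circle. The bound
(\ref{B2}) becomes
\be\label{conj}
\frac{2\pi}{L}\sum_A|J_A|\le\frac{|q_sq_0|}{n}\,.
\ee
The factor $2\pi$ is absent in \cite{MT}, where the angle has unit period. This
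proves (C).

It remains to show that the general bounds are attained. For this we use the
evident extension of the wrapped tubes of \cite{KMPW}. Let $Y=S^1\times Y_0$,
and let $(\Sigma_0,F_0)$ be a connected, static, supersymmetric D$(p-2)$-brane
in $Y_0$, with purely magnetic flux and mass $\mu$. A flat torus is an example
for each $2\le p\le8$. Take the product of $\Sigma_0$ with the $x$-circle and
any closed curve $X(s)$, and set
\be
F=E\,dT\wedge dx+B(s)\,dx\wedge ds+F_0\,,
\ee
with $E=\pm1$ and $B>0$. The matrix $m$ is block diagonal, and the equations of
motion reduce to those of the two factors. The $\kappa$-symmetry matrix also
factorizes:
\be
\hat\Gamma=B^{-1}\left[(\Gamma_{Tx}+E)\,\Gamma_s+B\,\Gamma_T\right]
\hat\Gamma_0\,,
\ee
where $\Gamma_T\hat\Gamma_0$ is the matrix for the D$(p-2)$-brane. The latter
anticommutes with $\Gamma_{Tx}$, so for a suitable sign of $E$ the
D$(p-2)$-brane preserves a supersymmetry with
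$\Gamma_{Tx}\epsilon_2=-E\epsilon_2$. The D$p$-brane then preserves it too. Here
$v=0$, $c=\mu L$, and
\be
M_R=c\oint B\,ds\,,\qquad M-M_R=c\oint\frac{ds}{B}\,.
\ee
A circle of circumference $\ell$ has $|J|=c\,\ell^2/2\pi$. It saturates
(\ref{B2}) for any constant $B$, and also (\ref{B1}) for $B=1$.

For the M2-brane and the M5-brane, wrap a flat torus of volume $c$ and a further
circle $y\sim y+\ell$, with no flux, and add a wave $X(T-y)$ as in \cite{HO}. If
$X$ traverses a circle once at unit speed, then $M=2c\ell$ and
$|J|=c\,\ell^2/2\pi$. This saturates (\ref{B1}).

\section{Discussion}

The restriction $p\le\dim Y+1$ applies in particular to infinite tubes in
ten-dimensional Minkowski space. No D$p$-brane with $p\ge3$ can form a
supersymmetric tube of finite tension whose cross-section is bounded in $\bE^8$.
The loss of supersymmetry found for toroidal D3-brane tubes in \cite{KMPW} was
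therefore unavoidable, and no other choice of shape or gauge field can cure it.
Equation (\ref{K12}) gives a further obstruction. If $Y$ has no parallel vector
field, as for K3 or a manifold of holonomy $SU(3)$ or $G_2$, then each component
of a supersymmetric D-brane sits at a point of $\bE^d$ and has no classical
angular momentum.

A superstratum whose profile is two-dimensional in the non-compact space
\cite{BBSW} cannot be a smooth Abelian D-brane or M5-brane in any of our vacua.
The same holds for Neveu-Schwarz five-branes, which are M5-branes at a point of
a circle or S-duals of D5-branes. There is no conflict with supersheets, which
are continuous superpositions of curves \cite{NVW}, or with the smooth
supergravity superstrata \cite{BGRSW}. Our argument does not address
Kaluza-Klein monopoles, non-Abelian degrees of freedom or back-reaction. The
absence of flux matters too, since supersymmetric giant gravitons have
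higher-dimensional families of shapes \cite{Mik}. Within our setting, we have
not classified the regions in which $X$ is constant, and we have not excluded
branching of $\cC$ for $p>2$. The proof of the bounds allows for both.

Finally, it was asked in \cite{MT} what the ground state is when the angular
momentum exceeds (\ref{conj}) with $n=1$. Among classical D2-branes, not
required to be connected, there is none. Take two supertubes that share the
charges equally and have opposite spins. Give them small opposite velocities in
a plane orthogonal to their cross-sections. By making the impact parameter large
we obtain any prescribed $J$ in that plane, with an energy as close as we wish
to the BPS value $L(|q_s|+|q_0|)$. A ground state would have to attain this
value. It would then be supersymmetric \cite{Mar}, and would have to obey
(\ref{conj}).

\end{document}
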